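\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\AKh}{\mathit{AKh}}
\newcommand{\CKh}{\mathit{CKh}}
\newcommand{\ori}{\trianglelefteq}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Annular Khovanov homology from Floer cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the symplectic annular Khovanov homology of Hendricks, Mak and Raghunath \cite{HMR} is isomorphic to annular Khovanov homology over every field of characteristic zero. The argument identifies the whole winding filtration and allows any number of punctures.
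\end{abstract}

\maketitle

\section{Introduction}

In 2004 M.~Asaeda, J.~Przytycki and A.~Sikora \cite{APS} extended Khovanov homology \cite{Kh00} to links in thickened surfaces. For the annulus their invariant is called annular Khovanov homology and is denoted $\AKh$. L.~Roberts \cite{Rob} observed that the axis of the annulus puts a filtration on the Khovanov complex and that $\AKh$ is the homology of the associated graded complex.

On the symplectic side, P.~Seidel and I.~Smith \cite{SS} assigned to a link the Floer cohomology of two Lagrangians in an affine variety $\Y$. M.~Abouzaid and Smith \cite{AS16,AS19} showed that in characteristic zero this group is Khovanov homology with its bigrading collapsed. In 2024 K.~Hendricks, C.~Y.~Mak and S.~Raghunath \cite{HMR} took the Floer cohomology of the same Lagrangians in the complement of a divisor of $\Y$, the divisor being determined by the axis. They obtained an invariant $\AKh_{symp}$ of annular links, graded by the Floer degree $d$ and a winding degree $k$, and conjectured that it agrees with $\AKh$. In this paper we prove their conjecture in characteristic zero.

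We work with any finite set $O$ of punctures in the plane. Each puncture gives a divisor in $\Y$, so the Floer complex of a link diagram is filtered by $\Z^{O}$. The Khovanov complex has a $\Z^O$-filtration too. For every lower set $I\subset\Z^O$ we therefore have subcomplexes $CF_I$ and $\CKh_I$. Every link has a diagram of the type we call a plat diagram (section \ref{tangles}), and for these we show the following.

\medskip
\noindent\textbf{Theorem \ref{filtered}.} \textit{Over a field of characteristic zero there are isomorphisms $H^d(CF_I)\cong\bigoplus_{i-j=d}H^{i,j}(\CKh_I)$, for all lower sets $I$, which commute with the maps induced by inclusions.}
\medskip

Passing to associated graded complexes gives a Floer theoretic description of Z.~Winkeler's homology for links in thickened multipunctured discs \cite{Win}. For one puncture we get our main result.

\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{For every annular link $K$ and every field of characteristic zero,
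$$\AKh_{symp}^{d,k}(K)\cong\bigoplus_{i-j=d}\AKh^{i,j,k}(K).$$
For a plat diagram of $K$, the spectral sequence from $\AKh_{symp}(K)$ to symplectic Khovanov homology is isomorphic to the spectral sequence of Roberts with collapsed grading.}
\medskip

One step of the proof (Proposition \ref{rigid}) cuts a tangle into elementary ones and uses the commutation relations between cups, caps and crossings, as R.~Rezazadegan \cite{Rez} does for the Seidel-Smith invariant. The main step concerns another piece of the link, a family of cups passing underneath the punctures. It defines a filtered $A_\infty$ module over the symplectic arc algebra, and the problem is to determine this module. The formality theorem of Abouzaid and Smith identifies the underlying module but says nothing about the filtration. Our solution is to add many marked points which the link does not use. In the resulting larger Fukaya category there are enough crossingless matchings to characterize each step of the filtration by a lifting property. The commutation relations then show that the ordinary part of the link is unaffected by this enlargement.

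The closest earlier work is that of Mak and Smith \cite{MS}, and we use their formality theorem for the larger category. They also define an annular invariant of braids as a sum of Hochschild homology groups, in parallel with the combinatorial theorem of \cite{BPW}, and relate it to the Seidel-Smith invariant by a semiorthogonal decomposition. The idea that an annular filtration should come from such a decomposition is theirs. Their invariant is defined differently from that of \cite{HMR} and we do not study it here. The algebra that we need is the cellular structure found by J.~Brundan and C.~Stroppel \cite{BS}.

We do not prove the conjecture in positive characteristic, which is the setting of the localization theorems in \cite{HMR,BLM}. The hypothesis on the field enters only through the two theorems quoted in section \ref{formality}. \emph{From now on all coefficients lie in a fixed field of characteristic zero.}

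\section{The Work of Abouzaid, Mak and Smith}

This section fixes notation and states the known results on which we rely. Proofs can be found in the papers cited.

\subsection{Lagrangians from arcs}\label{arcs}

Fix $n\geq1$. Let $\tau\subset\R$ be a set of $m\geq 2n$ \emph{marked points}, which we number $1,\dots,m$ from left to right. Consider the surface
$$A_\tau=\Bigl\{(u,v,z)\in\C^3:\ uv=\prod_{t\in\tau}(z-t)\Bigr\}.$$
Let $\Y_\tau\subset\operatorname{Hilb}^n(A_\tau)$ be the open set of subschemes whose projection to the $z$-line has length $n$. It is a smooth affine variety, and for $m=2n$ it is the variety of Seidel and Smith \cite{Man}. A point of $\Y_\tau$ determines an unordered tuple $z_1,\dots,z_n\in\C$, and symmetric polynomials in the $z_i$ are regular functions on $\Y_\tau$.

An \emph{arc system} $\gamma$ is a set of $n$ disjoint embedded arcs in $\C$ which meet $\tau$ exactly in their endpoints. Over each arc lies the sphere on which $|u|=|v|$. The product of these $n$ spheres is a submanifold $L_\gamma\subset\Y_\tau$. It is Lagrangian for an exact K\"ahler form which equals the product form away from a small neighborhood of the diagonal \cite{Man,AS16}. Being simply connected, $L_\gamma$ is exact, can be graded and has a unique spin structure. We write $\F(\Y_\tau)$ for the Fukaya category of closed exact Lagrangians \cite{Sei}. Only finitely many of its objects occur in any one argument.

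By a \emph{matching} we mean an arc system made of semicircles in the upper half plane such that no unused marked point lies below an arc. Let $\mathcal C_{n,m}$ be the set of matchings. The reflection of $b\in\mathcal C_{n,m}$ in the real axis is denoted $b^\dn$. A matching is \emph{inner} if it uses the first $2n$ marked points.

\subsection{Arc algebras}\label{algebras}

A \emph{weight} is a subset $\mu\subset\{1,\dots,m\}$ with $n$ elements. A matching is determined by its set of left endpoints, so we regard matchings as weights. Any weight with $\max\mu\leq m-n$ is a matching, as one sees by pairing parentheses. For a matching $c$ we write $c\ori\mu$ if $\mu$ contains exactly one endpoint of each arc of $c$. Then $\mu$ arises from $c$ by moving some of its elements to the right, each by at most $2n-1$ places.

The arc algebra $H=H_{n,m}$ of \cite{BS} is a graded algebra with an idempotent $e_c$ for each $c\in\mathcal C_{n,m}$. Set $P_b=e_bH$. The space $\Hom(P_c,P_b)=P_be_c$ has a basis indexed by the weights $\mu$ with $b\ori\mu$ and $c\ori\mu$. The basis vector is pictured as the diagram $b^\dn\cup c$, oriented downward at the points of $\mu$ and upward at the other marked points. We call $\mu$ its weight.

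The inner matchings give a subalgebra which is Khovanov's algebra $H^n$ \cite{Kh02}. Anticlockwise circles correspond to his label $1$ and clockwise circles to his label $X$. The degree of a basis vector of $H^n$ is
\begin{equation}\label{degree}
n-\#\{\text{circles}\}+2\,\#\{\text{clockwise circles}\}.
\end{equation}

The Bruhat order on weights is the one in which moving an element to the right makes the weight larger. The next lemma is Theorem 5.1 of \cite{BS}, restricted from the extended arc algebra to $H$.

\begin{lemma}[Brundan, Stroppel \cite{BS}]\label{cells}
For each weight $\mu$ there is a graded $H$-module $V(\mu)$, with $V(\mu)e_c=0$ unless $c\ori\mu$, such that the following hold for every matching $b$.

i) Let $\Omega$ be an upward closed set of weights. The basis vectors of $P_b$ with weight in $\Omega$ span a submodule. It has a filtration whose quotients are shifts of the $V(\mu)$ with $b\ori\mu$ and $\mu\in\Omega$.

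ii) There is a surjection $P_b\to V(b)$ whose kernel has a filtration by shifts of the $V(\mu)$ with $b\ori\mu$ and $\mu\neq b$.
\end{lemma}

We view $H$ as a dg algebra with zero differential and write $D(H)$ for its derived category. A bounded complex of graded $H$-modules gives an object of $D(H)$ by adding its two gradings, and we use the same symbol for this object. We write $\Hom^*$ for graded morphisms in $D(H)$.

\subsection{Formality}\label{formality}

Let $m=2n$. The braid group $Br_{2n}$ acts on isotopy classes of arc systems. For $\beta\in Br_{2n}$ and a matching $a$, the Lagrangian $L_{\beta a}$ is Hamiltonian isotopic to the image of $L_a$ under the monodromy of $\beta$ \cite{SS,Man}. Khovanov \cite{Kh02} assigns to the tangle formed by $\beta$ and $a$ a bounded complex $C(\beta,a)$ of graded projective $H^n$-modules. We use the conventions of \cite{AS19} for the sign of a crossing.

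\begin{theorem}[Seidel, Smith \cite{SS}; Abouzaid, Smith \cite{AS16,AS19}]\label{AS}
Let $m=2n$.

i) For each matching $b$, the objects $L_{b^\dn}$ and $L_b$ are isomorphic up to a shift.

ii) The full subcategory of $\F(\Y_\tau)$ on the $L_a$, $a\in\mathcal C_{n,2n}$, is quasi-isomorphic to $H^n$, with $L_a$ corresponding to $P_a$. The quasi-isomorphism can be chosen so that, for all $\beta$ and $a$, the object $L_{\beta a}$ is isomorphic up to a shift to the twisted complex corresponding to $C(\beta,a)$.
\end{theorem}

Part i) comes from sliding arcs over one another. Part ii) expresses the braid group equivariance of the equivalence in \cite{AS19}. Its proof uses the cup and cap bimodules, which are the counterparts of the Lagrangian correspondences of \cite{Rez}.

\begin{theorem}[Mak, Smith \cite{MS}]\label{MS}
For every $m\geq2n$, the full subcategory of $\F(\Y_\tau)$ on the $L_c$, $c\in\mathcal C_{n,m}$, is quasi-isomorphic to $H_{n,m}$, with $L_c$ corresponding to $P_c$.
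\end{theorem}

Mak and Smith prove this for the extended arc algebra, which has noncompact Lagrangians as well, on the way to Theorem 1.1 of \cite{MS}. We have stated the part concerning closed Lagrangians.

\section{Floer Cohomology in the Presence of Punctures}

\subsection{Winding numbers}\label{winding}

Let $O=\{o_1,\dots,o_r\}\subset\R\setminus\tau$ be the set of punctures. Put
$$f_s=\prod_{i=1}^n(z_i-o_s),\qquad D_s=f_s^{-1}(0)\subset\Y_\tau,\qquad D=D_1\cup\dots\cup D_r.$$
Let $U$ be the complement in $\C$ of the closed vertical rays which run downward from the punctures. We use two kinds of Lagrangians, both disjoint from $D$. On each of them we fix a continuous argument $\theta_s=\sum_i\arg(z_i-o_s)$ of $f_s$, as follows.
\begin{itemize}
\item On $L_\gamma$ with $\gamma\subset U$ we take the branch of $\arg$ with values in $(-\pi/2,3\pi/2)$.
\item On $L_{b^\dn}$, for a matching $b$, we take the branch with values in $[-\pi,0]$.
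\end{itemize}

We choose all Floer data and perturbation data to be \emph{standard} outside a compact subset of $\Y_\tau\setminus D$ whose interior contains the Lagrangians. This means that the Hamiltonian terms vanish there and the almost complex structure is the given integrable one. Every curve passes through the region where the data are unconstrained, since its boundary does. So the usual transversality argument applies, and such data define $\F(\Y_\tau)$.

For a Hamiltonian chord $x$ from $L$ to $L'$ define $w(x)\in\Z^r$ by
\begin{equation}\label{wdef}
2\pi w_s(x)=\theta_s^{L}(x(0))+\int_x d\arg f_s-\theta_s^{L'}(x(1)).
\end{equation}
For pairs of Lagrangians of the first kind we take the Hamiltonians so small that along every chord all $z_i$ stay in $U$. These chords then have $w=0$.

\begin{lemma}\label{positive}
Let $u$ be a solution of the perturbed Cauchy-Riemann equation on a disc with inputs $x_1,\dots,x_l$ and output $x_0$. Then
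$$w_s(x_1)+\dots+w_s(x_l)-w_s(x_0)\geq0,$$
with equality if and only if $u$ misses $D_s$.
\end{lemma}

\begin{proof}
Go around the boundary of $u$ anticlockwise. One follows the Lagrangians in turn, runs along each input chord forward and along the output chord backward. Adding up \eqref{wdef} shows that the left hand side is the winding number of $f_s\circ u$ along this loop. The function $f_s\circ u$ is holomorphic near its zero set and does not vanish near the boundary or on the ends. So it has finitely many zeros, each of positive multiplicity, and the winding number counts them.
\end{proof}

Give $\Z^r$ the product order, and call $I\subset\Z^r$ a \emph{lower set} if $w\in I$ and $w'\leq w$ imply $w'\in I$. For $\gamma\subset U$ let
$$CF_I(L_\gamma,L_{b^\dn})\subset CF(L_\gamma,L_{b^\dn})$$
be the span of the chords with $w\in I$. By Lemma \ref{positive} this is a subcomplex. Moreover $CF_I(-,L_{b^\dn})$ is an $A_\infty$ submodule of the Yoneda module of $L_{b^\dn}$, over any full subcategory whose objects are of the first kind. The part of the differential that preserves $w$ counts exactly the strips in $\Y_\tau\setminus D$.

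\begin{definition}\label{defHF}
Let $p_s$ be the number of marked points to the left of $o_s$. The \emph{winding degree} of a chord is $k=2w-p\in\Z^r$. We write $HF_O^{d,k}(L_\gamma,L_{b^\dn})$ for the Floer cohomology in $\Y_\tau\setminus D$, in Floer degree $d$ and winding degree $k$.
\end{definition}

For a weight $\mu$ let $w_s(\mu)$ be the number of its elements to the left of $o_s$. The function $\mu\mapsto w(\mu)$ reverses the Bruhat order. In particular
\begin{equation}\label{monotone}
c\ori\mu\quad\Longrightarrow\quad w(\mu)\leq w(c).
\end{equation}

\begin{lemma}\label{generators}
For matchings $b$ and $c$, the Lagrangians $L_c$ and $L_{b^\dn}$ meet transversely. Their intersection points correspond to the weights $\mu$ with $b\ori\mu$ and $c\ori\mu$. The point corresponding to $\mu$, viewed as a constant chord from $L_c$ to $L_{b^\dn}$, has winding vector $w(\mu)$.
\end{lemma}

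\begin{proof}
An arc of $c$ and an arc of $b^\dn$ can meet only at common endpoints, and they leave such a point in opposite directions. So the spheres over them meet only at critical points of $z$, and transversely there. A point of $L_c\cap L_{b^\dn}$ is thus a set $\mu$ of marked points containing one endpoint of each arc of $c$ and one of each arc of $b$. The two branches of $\arg(z-o_s)$ agree at marked points to the right of $o_s$. To the left of $o_s$ they equal $\pi$ and $-\pi$. Now use \eqref{wdef}.
\end{proof}

For these transverse pairs we take the Floer Hamiltonian to be zero.

\subsection{Adding marked points}

\begin{lemma}\label{local}
Let $B$ be an open disc centered at $0$ which contains $\tau$, $O$ and finitely many arc systems of the two kinds above. Let $\tau'$ be obtained from $\tau$ by adding marked points to the right of $\overline B$. Then the full subcategories of $\F(\Y_\tau)$ and $\F(\Y_{\tau'})$ on these arc systems are quasi-isomorphic. The quasi-isomorphism restricts to quasi-isomorphisms of all the complexes $CF_I$.
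\end{lemma}

\begin{proof}
The polynomial $q(z)=\prod_{t\in\tau'\setminus\tau}(z-t)$ has a holomorphic square root on $B$. The map $(u,v,z)\mapsto(\sqrt q\,u,\sqrt q\,v,z)$ identifies the parts of $A_\tau$ and $A_{\tau'}$ over $B$, and preserves $z$ and the condition $|u|=|v|$. So the open subsets of $\Y_\tau$ and $\Y_{\tau'}$ on which all $z_i$ lie in $B$ are identified with a single complex manifold $W$. The Lagrangians and the functions $f_s$ correspond under this identification.

Take data which are standard outside a compact set $Q\subset W\setminus D$. The function $\max_i|z_i|$ is plurisubharmonic, being the spectral radius of a holomorphic family of matrices. Apply the maximum principle first to this function and then to an exhausting plurisubharmonic function on $\Y_\tau$. It follows that in both varieties all curves stay in a fixed compact subset of $W$.

It remains to compare the two exact K\"ahler forms $\omega_0$ and $\omega_1$ on $W$. The forms $\omega_t=(1-t)\omega_0+t\omega_1$ are exact and K\"ahler, and they vanish on our Lagrangians. Write $\omega_1-\omega_0=d\eta$. Choose a function $\chi$ which equals $1$ near $Q$ and has compact support $Q'\subset W\setminus D$. If $|t'-t|$ is smaller than a constant independent of $t$, the form
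$$\omega_t+(t'-t)\,d(\chi\eta)$$
is exact and tames the complex structure. It agrees with $\omega_{t'}$ near $Q$, so for data that are standard outside $Q$ it has the same moduli spaces as $\omega_{t'}$. By Moser's argument it is carried to $\omega_t$ by an isotopy supported in $Q'$. This isotopy moves each Lagrangian through Lagrangians, hence by a Hamiltonian isotopy in $W\setminus D$.

Thus $\omega_0$ and $\omega_1$ are related by finitely many Hamiltonian isotopies and changes of data, all compactly supported in $W\setminus D$. These give quasi-isomorphisms \cite[Chapters 8--10]{Sei}. The proof of Lemma \ref{positive} applies to the curves which define them, their inverses and the homotopies. So all of these maps respect the filtrations.
\end{proof}

The last two paragraphs also show that the groups in Definition \ref{defHF} do not depend on the K\"ahler form.

\section{Comparison with the Khovanov Complex}

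\subsection{Tangles}\label{tangles}

We consider nonempty oriented links in $(\C\setminus O)\times\R$. Let $\tau$ have $2n$ points. We identify $Br_{2n}$ with the compactly supported mapping class group of $(U,\tau)$, so that $\beta a$ can be drawn inside $U$.

\begin{definition}
A \emph{plat diagram} is a triple $(\beta,a,b)$ with $\beta\in Br_{2n}$ and $a,b\in\mathcal C_{n,2n}$. Its link is obtained by pushing the arcs of $\beta a$ to one side of $\C\times\{0\}$ and the arcs of $b^\dn$ to the other side. Its Floer complex is $CF(L_{\beta a},L_{b^\dn})$.
\end{definition}

Undoing $\beta$ inside $U$ gives a planar diagram $\mathcal D$ of the same link. It consists of $b^\dn$ in the lower half plane, and of a braid followed by the caps $a$ in the upper half plane. There are two ways to choose the sides in the definition, and they give mirror images. We take the one for which $\Hom_{H^n}(C(\beta,a),P_b)$ is the Khovanov complex $\CKh$ of $\mathcal D$, up to an overall shift, as in \cite{Kh02}. We normalize the quantum grading $j$ so that the label $1$ has degree $+1$. Then the total degree on this $\Hom$ complex is $i-j$, up to a shift.

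Every link has a plat diagram. Indeed $U$ is a disc, so a diagram can be isotoped until it meets the lower half plane only in disjoint arcs crossing the rays. Now pull each local minimum of the upper part down across the real axis, and pull each local maximum up to the top.

Orient the circles of a generator of $\CKh$ as in section \ref{algebras}, and let $k_s$ be their total winding number around $o_s$. The differential does not increase any $k_s$. The homology $\Kh_O^{i,j,k}$ of the associated graded complex is a link invariant. It is $\AKh$ when $r=1$ \cite{APS,Rob}, and it is the invariant of \cite{Win} in general.

A resolution of $\mathcal D$ consists of a diagram $b^\dn\cup c$ together with some circles in the open upper half plane. The latter do not wind around any puncture. Counting signed intersections with the half line $(-\infty,o_s)$, we find that a generator of weight $\mu$ has
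\begin{equation}\label{kw}
k_s=w_s(\mu)-(p_s-w_s(\mu))=2w_s(\mu)-p_s.
\end{equation}
For a lower set $I$ we let $\CKh_I$ be the subcomplex spanned by the generators with $w(\mu)\in I$.

We will have to use Theorems \ref{AS} and \ref{MS} together, and they may provide different quasi-isomorphisms with $H^n$. The rest of this subsection shows, one elementary tangle at a time, that this does not matter. Let $T_i^{\pm1}$ be the mutually inverse autoequivalences of the category of perfect dg $H^n$-modules given by Khovanov's complexes for the crossings $\sigma_i^{\pm1}$. Up to a shift, $C(\beta,a)$ is obtained from $P_a$ by applying a sequence of these.

\begin{lemma}\label{elementary}
Let $T=T_i^{\pm1}$. If $a$ contains the arc from $i$ to $i+1$, then $TP_a$ is a shift of $P_a$. Otherwise there is a matching $a'$ such that $\Hom^1(P_a,P_{a'})$ and $\Hom^1(P_{a'},P_a)$ are one dimensional, and $TP_a$ is a shift of the cone of a nonzero element of one of them.
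\end{lemma}

\begin{proof}
The first case is the relation by which a crossing is absorbed into a cup, that is, the first Reidemeister move. In the second case, recall that the complex of a crossing has two terms, the identity tangle and a cap followed by a cup, joined by the saddle map. The cap joins two different arcs of $a$ into one, and the cup adds the arc from $i$ to $i+1$. By the zigzag relation between caps and cups the result is a matching $a'$, with no closed circle. The diagram $a^\dn\cup a'$ has $n-1$ circles. By \eqref{degree} the two morphism spaces therefore start in degree one, where each is spanned by the saddle map.
\end{proof}

\begin{proposition}\label{rigid}
Let $\Phi$ be an exact autoequivalence of the category of perfect dg $H^n$-modules with $\Phi P_a\cong P_a$ for all $a$. Then $\Phi\,C(\beta,a)\cong C(\beta,a)$ for all $\beta$ and $a$. Consequently the last assertion of Theorem \ref{AS} holds for every quasi-isomorphism under which each $L_a$ corresponds to $P_a$.
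\end{proposition}

\begin{proof}
Let $\mathcal G$ be the class of all such $\Phi$, and let $T=T_i^{\pm1}$. An equivalence takes nonzero morphisms to nonzero morphisms, and rescaling a morphism does not change its cone. So Lemma \ref{elementary} gives $\Phi TP_a\cong TP_a$ for all $a$. This says that $T^{-1}\Phi T$ belongs to $\mathcal G$. By induction, $S^{-1}\Phi S\in\mathcal G$ for every composite $S$ of the $T_i^{\pm1}$. Hence $\Phi SP_a\cong SP_a$.

For the last statement, note that all the spaces $\Hom^*(P_a,P_c)$ are nonzero. So the gradings of the $L_a$ used by two such quasi-isomorphisms differ by a common shift. The two quasi-isomorphisms then differ by an element of $\mathcal G$.
\end{proof}

\subsection{The module}\label{module}

We now study the remaining elementary piece, the cups $b^\dn$ which pass under the punctures. Fix a plat diagram and a disc $B$ containing it and $O$. Add marked points to the right of $\overline B$ until their total number is
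$$m=2n^3+3n.$$
In this subsection everything takes place in the resulting variety $\Y_{\tau'}$, and $H=H_{n,m}$. The matchings in $\mathcal C_{n,2n}$, among them $b$, become the inner matchings. The numbers $p_s$ do not change.

For a lower set $I$, the weights $\mu$ with $w(\mu)\in I$ form an upward closed set. By Lemma \ref{cells} the basis vectors with these weights span a graded submodule
$$F_I\subset P_b.$$

\begin{lemma}\label{resolution}
There are bounded complexes $R_I$ of graded $H$-modules and surjective chain maps $\epsilon_I:R_I\to F_I$ with the following properties.

i) Each term of $R_I$ is a finite sum of shifts of modules $P_c$ with $w(c)\in I$.

ii) For every inner matching $c$, the map $R_Ie_c\to F_Ie_c$ is a quasi-isomorphism.

iii) If $I\subset I'$, the inclusion $F_I\subset F_{I'}$ lifts to a chain map $R_I\to R_{I'}$.
\end{lemma}

\begin{proof}
Write $|\mu|$ for the sum of the elements of $\mu$. We construct graded modules $S_0=F_I,S_1,\dots,S_{n^2+1}$ such that $S_l$ has a finite filtration by shifts of modules $V(\mu)$ with
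\begin{equation}\label{bounds}
w(\mu)\in I,\qquad |\mu|\geq\frac{n(n+1)}2+l,\qquad \max\mu\leq2n+l(2n-1).
\end{equation}
For $l=0$ this follows from Lemma \ref{cells} i), because $b$ is inner.

Suppose that $S_l$ has been constructed and that $l\leq n^2$. Then $2n+l(2n-1)\leq m-n$, so every weight $\mu$ in its filtration is a matching. For each quotient $V(\mu)$ of the filtration, lift the surjection $P_\mu\to V(\mu)$ to the corresponding step of the filtration. Adding these lifts gives a surjection $R_I^{-l}\to S_l$, where $R_I^{-l}$ is a sum of shifts of the $P_\mu$. Let $S_{l+1}$ be its kernel. It is filtered by the kernels of the maps $P_\mu\to V(\mu)$. By Lemma \ref{cells} ii) it is therefore filtered by shifts of modules $V(\nu)$ with $\mu\ori\nu$ and $\nu\neq\mu$. Such a $\nu$ satisfies $w(\nu)\leq w(\mu)$, $|\nu|\geq|\mu|+1$ and $\max\nu\leq\max\mu+2n-1$. This proves \eqref{bounds} for $l+1$.

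We obtain an exact sequence
$$0\to S_{n^2+1}\to R_I^{-n^2}\to\dots\to R_I^0\to F_I\to0,$$
and we let $R_I$ consist of the terms $R_I^{-n^2},\dots,R_I^0$. Property i) is clear. A weight contained in $\{1,\dots,2n\}$ has $|\mu|\leq n(n+1)/2+n^2$. So no weight in the filtration of $S_{n^2+1}$ is of this kind, and $S_{n^2+1}e_c=0$ for every inner $c$. This proves ii). The map in iii) is built one degree at a time, as in the comparison theorem for projective resolutions. This uses only the projectivity of the terms of $R_I$ and the exact sequence above for $I'$.
\end{proof}

Next we turn to the geometric side. Let $\mathcal A\subset\F(\Y_{\tau'})$ be the full subcategory on the $L_c$, $c\in\mathcal C_{n,m}$. We use Theorem \ref{MS} to identify the derived category of $\mathcal A$-modules with $D(H)$. Let $M_I\in D(H)$ be the object corresponding to the module $CF_I(-,L_{b^\dn})$, and put $M=M_{\Z^r}$. The inclusions give compatible morphisms $M_I\to M_{I'}\to M$ for $I\subset I'$. By Theorem \ref{AS} i) and Lemma \ref{local}, we can grade $L_{b^\dn}$ so that $M\cong P_b$. We fix such an isomorphism.

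\begin{lemma}\label{image}
The map $H^*(M_I)\to H^*(M)=P_b$ is injective with image $F_I$. If $c$ is a matching with $w(c)\in I$, then $H^*(M_I)e_c\to H^*(M)e_c$ is an isomorphism.
\end{lemma}

\begin{proof}
By Lemma \ref{generators}, the dimension of $CF(L_c,L_{b^\dn})$ equals that of $P_be_c$, which is its cohomology. So its differential vanishes. Hence $H^*(M_I)e_c$ injects into $P_be_c$, and its dimension is the number of weights $\mu$ with $b\ori\mu$, $c\ori\mu$ and $w(\mu)\in I$. This number is $\dim F_Ie_c$. If $w(c)\in I$, then the condition $w(\mu)\in I$ is automatic by \eqref{monotone}. This proves the second statement.

The image of $H^*(M_I)$ is thus a submodule of $P_b$ which contains $P_be_c$ whenever $w(c)\in I$. By Lemma \ref{resolution}, $F_I$ is a quotient of a sum of modules $P_c$ with $w(c)\in I$, so it is generated by vectors lying in these spaces. Therefore the image contains $F_I$. The two have the same dimension, so they are equal.
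\end{proof}

Knowing the cohomology of $M_I$ does not yet determine its higher module operations. The next proposition controls them on the inner matchings.

\begin{proposition}\label{compare}
Let $C$ be a bounded complex whose terms are finite sums of shifts of modules $P_c$ with $c$ inner. There are isomorphisms
$$\Hom^*(C,M_I)\cong\Hom^*(C,F_I)$$
which commute with the maps induced by inclusions $I\subset I'$.
\end{proposition}

\begin{proof}
Let $R$ be an object of the triangulated subcategory of $D(H)$ generated by the $P_c$ with $w(c)\in I$. By the second statement of Lemma \ref{image} and the five lemma, the map
\begin{equation}\label{lifting}
\Hom^*(R,M_I)\longrightarrow\Hom^*(R,M)
\end{equation}
is bijective. This applies to $R=R_I$. So the composite $R_I\to F_I\subset P_b\cong M$ lifts to a unique morphism
$$\phi_I:R_I\to M_I.$$

Let $c$ be inner and consider the maps
$$H^*(R_I)e_c\xrightarrow{\ \phi_I\ }H^*(M_I)e_c\longrightarrow P_be_c.$$
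By Lemma \ref{resolution} ii), their composite is injective with image $F_Ie_c$. By Lemma \ref{image}, the same is true of the second map. Hence the first map is an isomorphism. So $\phi_I$ and $\epsilon_I$ both induce isomorphisms on $\Hom^*(P_c,-)$ for all inner $c$. By the five lemma they induce isomorphisms
$$\Hom^*(C,M_I)\xleftarrow{\ \cong\ }\Hom^*(C,R_I)\xrightarrow{\ \cong\ }\Hom^*(C,F_I).$$

Finally let $I\subset I'$, and let $\iota:R_I\to R_{I'}$ be the map in Lemma \ref{resolution} iii). It is compatible with $\epsilon_I$ and $\epsilon_{I'}$. Consider the two morphisms from $R_I$ to $M_{I'}$ given by $\phi_{I'}\iota$ and by $\phi_I$ followed by $M_I\to M_{I'}$. They have the same composite with $M_{I'}\to M$. Since $I\subset I'$, the map \eqref{lifting} for $I'$ and $R=R_I$ is bijective, so the two morphisms are equal. The required compatibility follows.
\end{proof}

\subsection{The invariant}

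Let $(\beta,a,b)$ be a plat diagram of a link $K$, and write $CF_I=CF_I(L_{\beta a},L_{b^\dn})$ for the complexes computed in $\Y_\tau$. The Floer degree is so far defined up to an overall shift. We normalize it so that the cohomology of the whole complex is the symplectic Khovanov homology of $K$ with its absolute grading.

\begin{theorem}\label{filtered}
There are isomorphisms
$$H^d(CF_I)\cong\bigoplus_{i-j=d}H^{i,j}(\CKh_I),$$
for all lower sets $I\subset\Z^r$, which commute with the maps induced by inclusions. In particular
$$HF_O^{d,k}(L_{\beta a},L_{b^\dn})\cong\bigoplus_{i-j=d}\Kh_O^{i,j,k}(K),$$
and the left hand side does not depend on the plat diagram of $K$.
\end{theorem}

\begin{proof}
By Lemma \ref{local} we may compute in the variety $\Y_{\tau'}$ of section \ref{module}. Let $\mathcal U$ be the full subcategory obtained by adding $L_{\beta a}$ to $\mathcal A$. All its objects come from arc systems in $U$, so each $CF_I(-,L_{b^\dn})$ is a module over $\mathcal U$.

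Restrict the quasi-isomorphism of Theorem \ref{MS} to the inner matchings and combine it with Lemma \ref{local}. This gives a quasi-isomorphism between $H^n$ and the subcategory of matchings in $\F(\Y_\tau)$. By Proposition \ref{rigid}, it makes $L_{\beta a}$ correspond to $C(\beta,a)$, up to a shift. Let $C$ be the complex of $H$-modules induced from $C(\beta,a)$. Using Lemma \ref{local} again, we see that $L_{\beta a}$ is isomorphic up to a shift to the twisted complex over $\mathcal A$ corresponding to $C$. Since $\mathcal U$ is a full subcategory, this isomorphism holds among twisted complexes over $\mathcal U$.

A module takes isomorphic objects to quasi-isomorphic complexes, naturally in the module. So, up to a shift which does not depend on $I$, we have
$$H^*(CF_I)\cong\Hom^*(C,M_I)\cong\Hom^*(C,F_I).$$
The second isomorphism is that of Proposition \ref{compare}, and both commute with inclusions. Because $C$ is a bounded complex of projectives, the last group is the cohomology of $\Hom_H(C,F_I)$. This is the subcomplex of $\Hom_H(C,P_b)=\CKh$ spanned by the generators with $w(\mu)\in I$, which is $\CKh_I$.

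To determine the shift take $I=\Z^r$. Both sides are then nonzero and finite dimensional, and by \cite{AS19} they are isomorphic in the absolute gradings. So the shift is zero.

For the second statement fix $w\in\Z^r$. Let $I=\{w'\leq w\}$ and $I^-=I\setminus\{w\}$, and put $k=2w-p$. Then $CF_I/CF_{I^-}$ computes $HF_O^{*,k}$, and by \eqref{kw} the quotient $\CKh_I/\CKh_{I^-}$ computes $\Kh_O^{*,*,k}$. Over a field the cohomology of a quotient complex is determined, through the long exact sequence, by the kernel and cokernel of the map that the inclusion induces on cohomology. These agree on the two sides by the first statement.
\end{proof}

Now let $r=1$. The pair $(\beta a,b^\dn)$ is a bridge diagram in the punctured plane. By definition $\AKh_{symp}(K)$ is the Floer cohomology in $\Y_\tau\setminus D$ of the two Lagrangians of such a diagram, and it does not depend on the diagram \cite{HMR}. We normalize its two gradings as above.

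\begin{theorem}\label{main}
For every annular link $K$ we have
$$\AKh_{symp}^{d,k}(K)\cong\bigoplus_{i-j=d}\AKh^{i,j,k}(K).$$
Moreover the Floer complex of a plat diagram of $K$ is filtered homotopy equivalent to its Khovanov complex, graded by $i-j$ and equipped with the annular filtration. So the two spectral sequences are isomorphic from the first page on.
\end{theorem}

\begin{proof}
Since $K$ has a plat diagram, the first statement is the case $r=1$ of Theorem \ref{filtered}.

For the second we use the normal form of \cite{Bar}. A finite dimensional complex over a field, filtered by subcomplexes $X_l$ with $l\in\Z$, is a direct sum of filtered complexes of two types. The first type is a single generator, and the second is a pair of generators joined by the differential. A pair whose members lie at the same level is filtered contractible. The other summands can be read off from the ranks of the maps $H^d(X_l)\to H^d(X_{l'})$. By Theorem \ref{filtered} these ranks are the same for the Floer complex and the Khovanov complex.
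\end{proof}

\subsection{Some computations}

Grigsby, Licata and Wehrli \cite{GLW} showed that $\AKh$ with complex coefficients is a representation of $\mathfrak{sl}_2$. The weight is $k$, and the action preserves $i$ and $j-k$, hence also $d+k$. Theorem \ref{main} turns this into a property of Floer cohomology.

\begin{corollary}
Let $h^{d,k}=\dim\AKh_{symp}^{d,k}(K)$. Then $h^{d,k}=h^{d+2k,-k}$ for all $d$ and $k$, and $h^{d,k}\geq h^{d-2,k+2}$ for $k\geq0$.
\end{corollary}

\begin{example}
Let $K$ be the core circle of the annulus, so that $n=1$ and the puncture lies between the two marked points. The two intersection points have $(d,k)=(-1,1)$ and $(1,-1)$.

This example shows why marked points have to be added. Take $I=\{w\leq0\}$. Over $H^1$ the module $F_I$ is spanned by $X$, and there is no matching $c$ with $w(c)\in I$, so the lifting property \eqref{lifting} is empty. For $m=5$ the complex $R_I$ is $P_{\{3\}}\to P_{\{2\}}$ with suitable shifts, where $\{l\}$ is the arc from $l$ to $l+1$. The remaining syzygy is a shift of $V(\{4\})$, and it vanishes on the inner matching $\{1\}$.
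\end{example}

\begin{example}
Let $K$ be the closure of the positive generator of $Br_2$. One resolution consists of two essential circles and the other of one inessential circle. The annular differential sends $1\otimes X$ and $X\otimes1$ to $X$, and kills the other two generators of the first resolution. So $\AKh_{symp}(K)$ has dimension four, with generators in
$$(d,k)=(-3,2),\quad(-1,0),\quad(1,-2),\quad(-2,0).$$
The spectral sequence has a single nonzero differential, from $(-3,2)$ to $(-2,0)$. On the Floer side it counts strips which meet the divisor once. What survives is the homology of the unknot, in degrees $d=\pm1$.
\end{example}

\end{document}
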